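\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{times}

\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Dom}{\mathrm{Dom}\,}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Twisted reality through an involution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58B34, 58B32, 46L87}

\begin{abstract}
We give a short proof of the result of Brzezi\'nski, Ciccoli, D\k{a}browski and Sitarz that
twisted real spectral triples are stable under twisted fluctuations. The twist is absorbed into
one involution on operators and plays no further part in the argument.
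\end{abstract}
\maketitle

\section{Introduction}

The real structure $J$ of a spectral triple $(A,H,D)$ goes back to Connes \cite{Co95}, as do the
inner fluctuations $D\mapsto D+\alpha+\epsilon'J\alpha J^{-1}$, through which gauge fields enter
the theory \cite{Co96}. The axioms that tie $J$ to $D$ are rigid: over a noncommutative algebra
even a conformal rescaling of $D$ may violate them. One remedy is to work with twisted
commutators, as in \cite{LM}. Another, due to Brzezi\'nski, Ciccoli, D\k{a}browski and Sitarz
\cite{BCDS}, is to insert an operator $\nu$ into the reality axioms. Their main result
\cite[Proposition~2.3]{BCDS} says that the new axioms survive suitably twisted fluctuations, and
that such fluctuations are closed under composition.

The proof in \cite{BCDS} rests on two separate computations, in which $\nu$ and $J$ are moved
past the other factors one at a time. The first shows that $\nu J\alpha J^{-1}\nu$ commutes with
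$A$, and the second verifies the relation between $J$ and the fluctuated operator. The grading is
left to the reader. The same computations reappear, together with an explicit check of the
order-one condition, in the multitwisted version \cite[Section~2.1]{DS}. Magee and D\k{a}browski
\cite{MD} derive the fluctuations by the longer route of Morita equivalence.

In this note we show that these computations can be dispensed with. The map
$X\mapsto X^\sharp=\epsilon'\nu JXJ^{-1}\nu$, although not multiplicative, is an involution, and
the two reality axioms that involve $D$ say exactly that
\[
D^\sharp=D \qquad\text{and}\qquad [D,a]^\sharp \text{ commutes with } A \text{ for all } a\in A.
\]
Both properties can be read off from the form $D+\alpha+\alpha^\sharp$ of a fluctuation. The
complete proof, grading included, is in Section~\ref{sec.reality}. Section~\ref{sec.examples} is
not needed for it. There we apply the involution to the two examples of \cite{BCDS}, and we show
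that the boundedness of the perturbation, which is taken for granted in \cite{BCDS}, cannot be
dropped when $\nu$ is unbounded.

The ingredients have precedents. Without a twist, the commutant form of the order-one condition
is standard; see e.g.\ \cite[Section~2.1]{DDM}. With a twist, a closely related statement about
twisted commutators is \cite[Proposition~3.1]{BDS}. The identity $(\nu J)^2=J^2$ is used for
involutive twists in \cite[Section~2]{MD}. Our operators $b^\pm$ and the expression for
$(a[D,b])^\sharp$ occur, in other notation, in \cite[Section~3.2]{MD}. What we add is the
restatement of both axioms through one involution, and the proof that results from it.

\section{Twisted reality}\label{sec.reality}

\subsection{Reality in terms of an involution}\label{sec.inv}

Let $A$ be a complex $*$-algebra with a representation $\pi$, not necessarily faithful, on a
vector space $H$. In formulae for operators we write $a$ for $\pi(a)$. The symbols
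$\epsilon,\epsilon',\epsilon''$ denote signs.

\begin{definition}[\cite{BCDS}]\label{def.reality}
Let $D$ and $\nu$ be linear operators on $H$, where $\nu$ is invertible and
$\nu a\nu^{-1}=\hat\nu(a)$ for an algebra automorphism $\hat\nu$ of $A$. An antilinear operator
$J$ with $J^2=\epsilon$ is a \emph{$\nu$-twisted real structure} for $(A,H,D)$ if, for all
$a,b\in A$,
\begin{gather}
[a,JbJ^{-1}]=0,\qquad \nu J\nu=J, \label{axJ}\\
DJ\nu=\epsilon'\nu JD,\qquad [D,a]\,J\hat\nu^2(b)J^{-1}=JbJ^{-1}\,[D,a]. \label{axD}
\end{gather}
The triple is \emph{even} if it also carries a linear operator $\gamma$ that commutes with $A$
and $\nu^2$, anticommutes with $D$, and satisfies $\gamma^2=\id$ and
$\gamma J=\epsilon''J\gamma$.
\end{definition}

One speaks of a \emph{$\nu$-twisted real spectral triple} when, in addition, $H$ is a Hilbert
space, $\pi$ is a $*$-representation by bounded operators, $J$ is antiunitary, $\gamma$ is
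selfadjoint, $\nu$ and $D$ are (essentially) selfadjoint, $D$ has compact resolvent, and every
$[D,a]$ is bounded. The twist $\nu$ may be unbounded. The axioms are then read on a core $H_0$ of
$D$. We regard $D$ as a map $H_0\to H_1$, where $H_0\subseteq H_1\subseteq H$ are preserved by
$A$, $J$, $\nu^{\pm1}$ and $\gamma$. The choice $H_1=H_0$ corresponds to \cite{BCDS}; for bounded
$\nu$ one can also take $H_1=H$. In the algebraic setting $H_0=H_1=H$. Below, $X$ is any linear
map $H_0\to H_1$, and $A'$ is the space of those $X$ that commute with $A$.

Assume \eqref{axJ}, and put
\[
J_\pm:=J\nu^{\pm1}=\nu^{\mp1}J,\qquad
b^\pm:=J_\pm\, b\,J_\pm^{-1}=J\hat\nu^{\pm1}(b)J^{-1},
\]
\[
X^\sharp:=\epsilon'J_-XJ_+^{-1}=\epsilon'\nu JXJ^{-1}\nu .
\]
The map $\sharp$ is additive and does not depend on $D$. Multiplying the two expressions for
$J_\pm$ gives $J_\pm^2=J^2=\epsilon$, and so
\begin{equation}\label{rules}
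X^{\sharp\sharp}=X,\qquad (bX)^\sharp=b^-X^\sharp,\qquad (Xb)^\sharp=X^\sharp b^+ .
\end{equation}
With $b$ replaced by $\hat\nu^{-1}(b)$, the conditions \eqref{axD} read $DJ_+=\epsilon'J_-D$ and
$[D,a]\,b^+=b^-[D,a]$. Since $Xb^+-b^-X=[X^\sharp,b]^\sharp$ by \eqref{rules}, they are
equivalent to
\begin{equation}\label{crit}
D^\sharp=D,\qquad [D,a]^\sharp\in A'\quad\text{for all } a\in A .
\end{equation}

\subsection{Twisted fluctuations}

Let $\Omega^1_D$ be the linear span of the operators $a[D,b]$, $a,b\in A$. By the Leibniz rule it
is an $A$-bimodule. The \emph{twisted fluctuation} of $D$ by $\alpha\in\Omega^1_D$ is
\[
D_\alpha:=D+\alpha+\epsilon'\nu J\alpha J^{-1}\nu=D+\alpha+\alpha^\sharp .
\]
For a spectral triple, the perturbation $\alpha+\alpha^\sharp$ is required to extend to a bounded
selfadjoint operator (see Remark~\ref{rem.bounded}).

\begin{proposition}[{\cite[Proposition~2.3]{BCDS}}]\label{prop.main}
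Let $(A,H,D,J)$ be a $\nu$-twisted real spectral triple and let $D_\alpha$ be a twisted
fluctuation of $D$. Then $(A,H,D_\alpha,J)$ is a $\nu$-twisted real spectral triple with the same
signs, and a grading of the first triple is a grading of the second. Every twisted fluctuation of
$D_\alpha$ is a twisted fluctuation of $D$.
\end{proposition}

\begin{proof}
The conditions \eqref{axJ} do not involve $D$, so we check \eqref{crit}. The involution $\sharp$
fixes $D$ and exchanges $\alpha$ with $\alpha^\sharp$, hence it fixes $D_\alpha$. It maps
$\Omega^1_D$ into $A'$, because both factors of $(a[D,b])^\sharp=a^-[D,b]^\sharp$ commute with
$A$, by \eqref{axJ} and \eqref{crit}. In particular $\alpha^\sharp\in A'$, so
\begin{equation}\label{comm}
[D_\alpha,a]=[D,a]+[\alpha,a]\ \in\ [D,a]+\Omega^1_D .
\end{equation}
Applying $\sharp$ gives $[D_\alpha,a]^\sharp\in A'$, as required.

By \eqref{comm}, any $\beta\in\Omega^1_{D_\alpha}$ lies in $\Omega^1_D$. Thus
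$(D_\alpha)_\beta=D_{\alpha+\beta}$, and the two perturbations add.

A grading commutes with $A$ and with $JAJ^{-1}$. It therefore anticommutes with $a[D,b]$ and with
$(a[D,b])^\sharp=a^-(Db^+-b^-D)$, and hence with $D_\alpha$.

Finally, the commutators \eqref{comm} are bounded, and adding a bounded selfadjoint operator
preserves selfadjointness, cores and compactness of the resolvent.
\end{proof}

\begin{remark}\label{rem.bounded}
The definition of $D_\alpha$ in \cite{BCDS} mentions only the selfadjointness of
$\alpha+\alpha^\sharp$, but the proof there begins by using its boundedness. Boundedness is
automatic if $\nu$ is bounded. For unbounded $\nu$ it has to be counted among the hypotheses,
since Section~\ref{sec.unbounded} shows that the statement is otherwise false. It enters only in
the last sentence of our proof: the algebraic conclusions hold for every $\alpha\in\Omega^1_D$, in
the generality of Definition~\ref{def.reality}.
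\end{remark}

\section{Examples}\label{sec.examples}

The criterion \eqref{crit} also gives quick proofs of the other two propositions of \cite{BCDS},
which concern conformal rescalings and quantum cones. After these we construct the example
announced in Remark~\ref{rem.bounded}.

\subsection{Conformal rescalings}

Let $(A,H,D,J)$ be a unital real spectral triple, that is, one with trivial twist, and take
$H_0=\Dom D$, $H_1=H$. Let $k$ be an invertible element of $A$ that acts as a positive operator,
and put $k'=JkJ^{-1}$.

\begin{proposition}[{\cite[Proposition~3.1]{BCDS}}]
For $D_k=k'Dk'$ and $\nu=k^{-1}k'$, the data $(A,H,D_k,J)$ form a $\nu$-twisted real spectral
triple. A grading of $(A,H,D,J)$ is also a grading of this triple.
\end{proposition}

\begin{proof}
As $k'$ commutes with $A$, the bounded operator $\nu$ is selfadjoint and implements
$a\mapsto k^{-1}ak$. Conjugation by $J$ exchanges $k$ and $k'$. This gives $\nu J\nu=J$, as well
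as $J_-=k'Jk'^{-1}$ and $J_+=k'^{-1}Jk'$, whence
\[
(k'Xk')^\sharp=k'\,(\epsilon'JXJ^{-1})\,k' .
\]
So the map $X\mapsto k'Xk'$ carries the untwisted involution to the twisted one. It also commutes
with $X\mapsto[X,a]$ and preserves $A'$. Hence \eqref{crit} for $D$, with trivial twist, implies
\eqref{crit} for $D_k$, and the commutators $[D_k,a]$ are bounded.

The operators $k'^{\pm1}$ are bounded, selfadjoint and preserve $\Dom D$, so $D_k$ is selfadjoint
on $\Dom D$. By the closed graph theorem the graph norms of $D$ and $D_k$ are equivalent. Thus
$\Dom D_k$ embeds compactly in $H$, which means that $D_k$ has compact resolvent. A grading
commutes with $k$ and $k'$, so it commutes with $\nu$ and anticommutes with $D_k$.
\end{proof}

\subsection{Quantum cones}

We recall the data of \cite[Section~3.2]{BCDS}. For $0<q<1$, let $\cO$ be the quantum disc, the
unital $*$-algebra with generator $z$ and relation $z^*z-q^2zz^*=1-q^2$. Grade it by
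$\deg z=-\deg z^*=1$, and let $\nu$ be the automorphism that multiplies the component $\cO_n$ by
$q^n$. Then $\nu\circ *\circ\nu=*$. Linear maps $\partial_\pm$ of degree $\pm2$ are defined by the
rule
\begin{equation}\label{Leibniz}
\partial(ab)=\partial(a)\,\nu^2(b)+a\,\partial(b)
\end{equation}
and by the following values, which respect the defining relation:
\[
\partial_-(z)=z^*,\qquad \partial_+(z^*)=q^2z,\qquad \partial_-(z^*)=\partial_+(z)=0 .
\]
Fix $N>1$. The quantum cone is the subalgebra $A=\bigoplus_n\cO_{nN}$. It acts on
$H_\pm=\bigoplus_n\cO_{nN\pm1}$ by $\pi(a)h=\nu^2(a)h$. On the external direct sum
$H=H_+\oplus H_-$ let $\nu$ act diagonally, and set
\[
D=\begin{pmatrix}0&-q^{-1}\partial_+\\ q\,\partial_-&0\end{pmatrix},\qquad
\gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
J\begin{pmatrix}h_+\\h_-\end{pmatrix}=\begin{pmatrix}-h_-^*\\h_+^*\end{pmatrix}.
\]

\begin{proposition}[{\cite[Proposition~3.4]{BCDS}}]
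In the algebraic sense of Definition~\ref{def.reality}, $(A,H,D)$ is an even triple with grading
$\gamma$ and $\nu$-twisted real structure $J$. Its signs
$(\epsilon,\epsilon',\epsilon'')=(-,+,-)$ are those of KO-dimension two.
\end{proposition}

\begin{proof}
The relations $J^2=-1$, $\nu J\nu=J$, $\nu\pi(a)\nu^{-1}=\pi(\nu(a))$ and those involving $\gamma$
are immediate from the definitions. The operator $J\pi(b)J^{-1}$ is a right multiplication, so
\eqref{axJ} holds.

The maps $r=*\circ\nu$ and $s=\nu\circ *$ are antimultiplicative involutions of $\cO$, with
$sr=\nu^2$ and $s\nu^2r=\id$. In terms of the involution $S^\flat:=sSr$ on linear maps
$\cO\to\cO$,
\[
\begin{pmatrix}0&S\\T&0\end{pmatrix}^{\!\sharp}=-\begin{pmatrix}0&T^\flat\\S^\flat&0\end{pmatrix}.
\]
Thus $D^\sharp=D$ amounts to $\partial_+=q^2\partial_-^\flat$. The two sides agree on generators,
as $\partial_-^\flat(z)=0$ and $\partial_-^\flat(z^*)=z$. Both satisfy \eqref{Leibniz}, because
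\[
\partial_-^\flat(ab)=s\,\partial_-\big(r(b)r(a)\big)
=a\,\partial_-^\flat(b)+\partial_-^\flat(a)\,\nu^2(b),
\]
so they are equal. By \eqref{Leibniz}, the off-diagonal entries of $[D,\pi(a)]$ have the form
$h\mapsto c\,\nu^2(h)$ with $c\in\cO$, and $\flat$ turns such a map into the right multiplication
$h\mapsto h\,s(c)$. Hence $[D,\pi(a)]^\sharp\in A'$, and \eqref{crit} holds.
\end{proof}

\subsection{An unbounded twist}\label{sec.unbounded}

\begin{proposition}
There are a $\nu$-twisted real spectral triple on an infinite-dimensional Hilbert space and a
selfadjoint $\alpha\in\Omega^1_D$ such that $\alpha+\alpha^\sharp$ is essentially selfadjoint and
$D+\alpha+\alpha^\sharp=0$. In particular, the last operator does not have compact resolvent.
\end{proposition}

\begin{proof}
Let $\tau$ be the permutation of $\ZZ$ that exchanges $-m$ with $2m$ for each $m\geq1$ and fixes
all other integers. Then $n+\tau(n)\geq|n|/2$. On the span $V_0$ of the standard basis of
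$\ell^2(\ZZ)$ define linear maps $w$, $u$ and an antilinear map $j$ by
\[
we_n=2^ne_n,\qquad ue_n=e_{\tau(n)},\qquad je_n=e_{-n}.
\]
Then $wjw=j$ and $wuw\,e_n=2^{n+\tau(n)}e_{\tau(n)}$. So $wuw$ has an orthonormal eigenbasis in
$V_0$, with real eigenvalues whose moduli tend to infinity. It is therefore essentially
selfadjoint with compact resolvent.

Let $A=M_2(\CC)$ act on the first factor of $H=\CC^2\otimes\CC^2\otimes\ell^2(\ZZ)$. Take
$H_0=H_1=\CC^2\otimes\CC^2\otimes V_0$, $\epsilon=\epsilon'=1$, and
\[
J(x\otimes y\otimes v)=\bar y\otimes\bar x\otimes jv,\qquad \nu=1\otimes1\otimes w .
\]
Then $\nu$ is essentially selfadjoint, $\hat\nu=\id$, and \eqref{axJ} holds. Denoting the Pauli
matrices by $\sigma_i$, put
\[
T=\sigma_1\otimes1\otimes juj,\qquad\text{so that}\qquad T^\sharp=1\otimes\sigma_1\otimes wuw,
\]
and let $D=T+T^\sharp$. As $T$ is bounded and selfadjoint, $D$ is essentially selfadjoint with
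compact resolvent. It is fixed by $\sharp$. The commutator
$[D,a]=[\sigma_1,a]\otimes1\otimes juj$ is bounded, and its image under $\sharp$ acts trivially on
the first factor. So \eqref{crit} holds. For $\alpha=\frac12\sigma_3[D,\sigma_3]=-T$ we obtain
$\alpha+\alpha^\sharp=-D$.
\end{proof}

\begin{remark}
Restricting this example to $\CC^2\otimes\CC^2\otimes\CC e_0$ gives a finite real spectral triple
with $\Omega^1_D\neq0$ and $D_\alpha=0$. The inclusion $\Omega^1_{D_\alpha}\subseteq\Omega^1_D$
can thus be strict, although equality is asserted in passing in \cite{BCDS}.
Proposition~\ref{prop.main} needs only the inclusion.
\end{remark}

\end{document}
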